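\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\cD}{{\cal D}_{L,N}}
\newcommand{\cG}{{\cal G}_{L,N}}
\newcommand{\cH}{{\cal H}_{L,N}}
\newcommand{\dd}{{\rm d}}

\title{From the UC hierarchy to the Schlesinger system\\ through Darboux's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsuda showed that the homogeneous periodic reduction of the UC hierarchy is a
Schlesinger system with a polynomial Hamiltonian structure.
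We give a short proof of this theorem.
One three-term bilinear identity yields a periodic Darboux system for certain
ratios of $\tau$-functions. These ratios are already canonical variables, and
the polynomial Hamiltonians are read off from a telescoping sum.
Neither a Lax pair nor the Poisson structure of the Schlesinger system is used.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the passage, found by Tsuda \cite{T},
from a soliton hierarchy to a family of isomonodromic equations containing the
sixth Painlev\'e equation and the Garnier systems.

The hierarchy is the following extension of the KP hierarchy \cite{T04}.
Take variables $\bx=(x_1,x_2,\ldots)$ and $\by=(y_1,y_2,\ldots)$, and write
\[
\bv=(\bx,\by),\quad \xi(\bx,z)=\sum_{n\ge1}x_nz^n,\quad
[a]=(a,a^2/2,a^3/3,\ldots),\quad \sh a=([a],[a^{-1}]).
\]
The vertex operators $X^\pm(z)=\sum_nX_n^\pm z^n$ and
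$Y^\pm(z)=\sum_nY_n^\pm z^n$ act by
\begin{equation}\label{eq:vo}
X^\pm(z)\tau(\bv)=e^{\pm\xi(\bx,z)}\tau(\bv\mp\sh{z^{-1}}),\qquad
Y^\pm(z)\tau(\bv)=e^{\pm\xi(\by,z)}\tau(\bv\mp\sh z).
\end{equation}

\begin{dfn}\rm
The {\it UC hierarchy} is the pair of bilinear equations
\begin{equation}\label{eq:UC}
\sum_{i+j=-1}X_i^-\tau\otimes X_j^+\tau=0,\qquad
\sum_{i+j=-1}Y_i^-\tau\otimes Y_j^+\tau=0 .
\end{equation}
\end{dfn}

Fix $L\ge2$ and $N\ge1$. Consider a lattice $\tau_{m,n}$ of solutions linked by
vertex operators, which are homogeneous for the grading $\deg x_n=-\deg y_n=n$
and $L$-periodic in $m$ and $n$. Restrict them to
$\bv=\sum_{i=0}^N\theta_i\sh{t_i}$.
The main result of \cite{T} (Theorems 4.3 and 7.2 and Sect.~6 there) has three
parts, all of which we prove.
\begin{enumerate}
\item[(i)] Certain ratios of the restricted $\tau$-functions solve a nonlinear
system $\cG$ (Theorem~\ref{thm:G}).
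\item[(ii)] The system $\cG$ is equivalent to a completely integrable
Hamiltonian system $\cH$ in $2N(L-1)$ canonical variables, with explicit
polynomial Hamiltonians (Theorem~\ref{thm:H}).
\item[(iii)] It is the Schlesinger system for $L\times L$ Fuchsian equations
having $N+1$ singular points of spectral type $(L-1,1)$ and two of type
$(1,\ldots,1)$ (Theorem~\ref{thm:S}).
\end{enumerate}

The proof in \cite{T} starts from three families of bilinear equations and
builds a Lax pair out of the wave functions. It identifies the compatibility
condition with a Schlesinger system, and then reduces the Hamiltonian structure
of that system, taken from \cite{JMMS}, and evaluates traces.
We use one bilinear equation, and go from it directly to the system
\[
s_j\frac{\partial Q_n^i}{\partial s_j}=\beta_{n+1}^{ji}Q_n^j,\qquad
s_j\frac{\partial P_n^i}{\partial s_j}=\beta_n^{ij}P_n^j,\qquad
\beta_n^{ij}-\beta_{n+1}^{ij}=P_n^iQ_n^j\qquad(i\ne j),
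\]
where $s_i=t_i^L$. By periodicity the last equation can be summed, so that
$\beta^{ij}$ is a bilinear form in $P^i$ and $Q^j$. The first two equations are
then Hamilton's equations for a quartic polynomial. The equations with $i=j$
need no separate derivation, since they only express homogeneity.
Statements (i), (ii) and (iii) come from writing this one system in terms of
the ratios $Q_n^i/Q_{n-1}^i$, the cross ratios $Q_n^iQ_0^0/(Q_0^iQ_n^0)$, and
the matrices $(P_m^iQ_n^i)_{m,n}$, respectively.

Several ingredients are known. The residue argument of Lemma~\ref{lem:three} is
the one case of Tsuda's argument that we need, and the variables of $\cG$ and
$\cH$ are his. That the KP hierarchy in Miwa variables contains Darboux's
equations was shown by Konopelchenko and Mart\'inez Alonso \cite{KM}; see also
\cite{BK}. Lemma~\ref{lem:lin} is a UC analogue of their observation.
Factorizing residue matrices to obtain canonical variables goes back to
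\cite{JMMS}. For $N=1$, the Hamiltonian system was obtained independently from
Drinfeld--Sokolov hierarchies by Fuji and Suzuki \cite{FS}, and
\cite[Sect.~2]{GIL} gives a short computation of it starting from the Fuchsian
equation. Related similarity reductions of multicomponent hierarchies are
studied in \cite{KK,Su}; a periodic difference equation like the one for
$\beta$ occurs in \cite[Sect.~4.1]{Su}.

Section~\ref{sect:fe} derives the bilinear identity and its consequences.
In Sect.~\ref{sect:sim} we carry out the reduction and prove (i).
Sections~\ref{sect:ham} and \ref{sect:sch} prove (ii) and (iii).
The rational solutions and birational symmetries studied in \cite{T} are not
treated here.

\section{A three-term functional equation}\label{sect:fe}

As in \cite{T}, $\tau$-functions are entire. We understand this to include that
$\tau(\bv+\sum_kc_k\sh{a_k})$, for a finite sum, is holomorphic in
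$c_k\in\mathbb C$ and $a_k\in\mathbb C^\times$ and obeys the chain rule.
Formulae with denominators are identities of meromorphic functions of such
parameters. Put
\[
\delta_a=\sum_{n\ge1}\Bigl(a^n\frac\partial{\partial x_n}
-a^{-n}\frac\partial{\partial y_n}\Bigr),
\quad\text{so that}\quad
a\frac\partial{\partial a}\tau(\bv+c\sh a)=c\,(\delta_a\tau)(\bv+c\sh a).
\]
From \cite{T04} we use only the fermionic relations
\begin{equation}\label{eq:fermi}
X_i^+X_j^++X_{j-1}^+X_{i+1}^+=0,\qquad
X_i^+X_j^-+X_{j+1}^-X_{i-1}^+=\delta_{i+j,0},
\end{equation}
the same relations for $Y$, and the fact that every $X_i^\pm$ commutes with
every $Y_j^\pm$.

Let $V_X$ be $X^+(\alpha)$, or an integral of $X^+(\alpha)$ against a function
of $\alpha$. Let $V_Y$ be formed from $Y^+(\alpha')$ in the same way. These are
the operators which link the $\tau$-sequences of \cite{T}.

\begin{lemma}\label{lem:three}
Let $\tau_{m,n}$ solve \eqref{eq:UC}, and let $\tau_{m+1,n}=V_X\tau_{m,n}$,
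$\tau_{m,n+1}=V_Y\tau_{m,n}$ and $\tau_{m+1,n+1}=V_XV_Y\tau_{m,n}$. Then
\begin{multline}\label{eq:three}
(a-b)\,\tau_{m,n}(\bv-\sh a-\sh b)\,\tau_{m+1,n+1}(\bv)\\
=a\,\tau_{m,n+1}(\bv-\sh a)\,\tau_{m+1,n}(\bv-\sh b)
-b\,\tau_{m,n+1}(\bv-\sh b)\,\tau_{m+1,n}(\bv-\sh a).
\end{multline}
\end{lemma}

\begin{proof}
We may take $m=n=0$. By \eqref{eq:fermi},
\[
X^+(\alpha)X_i^-=\alpha^{-i}-\alpha X_{i+1}^-X^+(\alpha),\qquad
\alpha'Y^+(\alpha')Y_j^+=-Y_{j-1}^+Y^+(\alpha').
\]
Apply $X^+(\alpha)\otimes Y^+(\alpha')$ to \eqref{eq:UC}, cancel the overall
factors $\alpha$ and $1/\alpha'$, and integrate if necessary. This gives
\[
\sum_{i+j=0}X_i^-\tau_{1,0}\otimes X_j^+\tau_{0,1}=\tau_{0,0}\otimes\tau_{1,1},
\qquad
\sum_{i+j=-2}Y_i^-\tau_{1,0}\otimes Y_j^+\tau_{0,1}=0 .
\]
Evaluate the first tensor factor at $\bv'=\bv-\sh a-\sh b$ and the second at
$\bv$. Then
\[
e^{\xi(\bx-\bx',1/u)}=\frac{u^2}{(u-a)(u-b)}\ \ (|u|\text{ large}),\qquad
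e^{\xi(\by-\by',u)}=\frac{ab}{(u-a)(u-b)}\ \ (|u|\text{ small}).
\]
By \eqref{eq:vo}, the two equations therefore say that the integral of
\[
\frac{u\,\tau_{1,0}(\bv'+\sh u)\,\tau_{0,1}(\bv-\sh u)}{(u-a)(u-b)}\,
\frac{\dd u}{2\pi\sqrt{-1}}
\]
equals $\tau_{0,0}(\bv')\tau_{1,1}(\bv)$ over a large circle and $0$ over a
small circle about the origin. The difference is the sum of the residues at $a$
and $b$, which is \eqref{eq:three}.
\end{proof}

From now on $\tau_{m,n}$ $(m,n\in\mathbb Z)$ is any family of nonzero functions
satisfying \eqref{eq:three}. Put $\rho_n=\tau_{n-1,-n}$ and define the
following functions of $\bv$:
\begin{gather*}
\psi_n(a)=a^n\,\frac{\tau_{n,-n}(\bv+\sh a)}{\rho_{n+1}(\bv)},\qquad
\psi_n^*(a)=a^{-n}\,\frac{\tau_{n-1,-n-1}(\bv-\sh a)}{\rho_n(\bv)},\\
\chi_n(a,b)=\frac a{a-b}\Bigl(\frac ba\Bigr)^n
\frac{\rho_n(\bv-\sh a+\sh b)}{\rho_n(\bv)}.
\end{gather*}

\begin{lemma}\label{lem:lin}
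For $a\ne b$ we have
\begin{subequations}
\begin{align}
\psi_n^*(a)\psi_n(b)&=\chi_n(a,b)-\chi_{n+1}(a,b),\label{eq:lin1}\\
\psi_n^*(a)\psi_n(a)&=1+\delta_a\log(\rho_{n+1}/\rho_n),\label{eq:lin2}\\
\delta_a\psi_n(b)&=\frac b{b-a}\psi_n(b)+\chi_{n+1}(a,b)\psi_n(a),\label{eq:lin3}\\
\delta_a\psi_n^*(b)&=-\frac b{b-a}\psi_n^*(b)+\chi_n(b,a)\psi_n^*(a).\label{eq:lin4}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Use \eqref{eq:three} at the site $(n-1,-n-1)$. It involves the four functions
\[
\tau_+=\tau_{n,-n},\quad\tau_-=\tau_{n-1,-n-1},\quad R_+=\rho_{n+1},\quad R_-=\rho_n .
\]
Replacing $\bv$ by $\bv+\sh b$ gives \eqref{eq:lin1}, and the limit $b\to a$
gives \eqref{eq:lin2}.

Next take $\bv=\bw+\sh a+\sh b$ for the upper sign and $\bv=\bw$ for the lower
sign. Then \eqref{eq:three} separates the variables $a$ and $b$:
\[
\Bigl(\frac1b-\frac1a\Bigr)
\frac{\tau_\pm(\bw\pm\sh a\pm\sh b)}{R_\pm(\bw\pm\sh a)R_\pm(\bw\pm\sh b)}
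=\varphi(b)-\varphi(a),\qquad
\varphi(b)=\frac{R_\mp(\bw\pm\sh b)}{b\,\tau_\mp(\bw)R_\pm(\bw\pm\sh b)}.
\]
Hence $a^2\partial/\partial a$ of the left side does not depend on $b$, and
equals its own value at $b=a$. In terms of the point $\bv=\bw\pm\sh a$ and the
function $W(b)=\tau_\pm(\bv\pm\sh b)/R_\pm(\bv)$, this says
\[
\frac{W(b)\pm(a/b-1)\,\delta_aW(b)}{R_\pm(\bv\mp\sh a\pm\sh b)}
=\frac{W(a)}{R_\pm(\bv)}.
\]
Solving for $\delta_aW(b)$ and multiplying by $b^{\pm n}$, we obtain
\eqref{eq:lin3} and \eqref{eq:lin4}.
\end{proof}

\section{Similarity reduction}\label{sect:sim}

The indices $i,j,k$ run over $0,\ldots,N$; as superscripts they are labels, not
powers. Sums over $m$ or $n$ run over $0,\ldots,L-1$ unless indicated otherwise.
We work locally where the $s_i=t_i^L$ are nonzero and distinct, and put
\[
\vartheta_j=s_j\frac\partial{\partial s_j}=\frac{t_j}L\frac\partial{\partial t_j},
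\qquad\vartheta=\sum_j\vartheta_j .
\]
Let $\theta_i$, $e_n$, $\kappa_n$ $(n\in\mathbb Z)$ be constants with
$e_{n+L}=e_n+1$, $\kappa_{n+L}=\kappa_n$ and
$\sum_n\kappa_n=\sum_i\theta_i=:|\theta|$.

Take unknowns $Q_n^i$, $P_n^i$ $(0\le n<L)$, extended to all $n\in\mathbb Z$ by
$Q_{n+L}^i=s_iQ_n^i$ and $P_{n+L}^i=P_n^i/s_i$. For $i\ne j$ the conditions
\begin{equation}\label{eq:tel}
\beta_n^{ij}-\beta_{n+1}^{ij}=P_n^iQ_n^j,\qquad
\beta_{n+L}^{ij}=\frac{s_j}{s_i}\beta_n^{ij}
\end{equation}
have exactly one solution. Summing over a period, we find it to be
\begin{equation}\label{eq:beta}
\beta_n^{ij}=\frac{s_i}{s_i-s_j}\sum_{m=n}^{n+L-1}P_m^iQ_m^j
=\frac{s_j}{s_i-s_j}\sum_{m=n-L}^{n-1}P_m^iQ_m^j .
\end{equation}

\begin{dfn}\rm
The {\it Darboux system} $\cD$ consists of
\begin{subequations}
\begin{alignat}{2}
\vartheta_jQ_n^i&=\beta_{n+1}^{ji}Q_n^j,&\qquad
\vartheta_jP_n^i&=\beta_n^{ij}P_n^j\qquad(i\ne j),\label{eq:D1}\\
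\vartheta Q_n^i&=(e_n-\kappa_n+\theta_i)Q_n^i,&
\vartheta P_n^i&=-(e_n-\kappa_n+\theta_i)P_n^i,\label{eq:D2}\\
\sum_nQ_n^iP_n^i&=\theta_i,&\sum_iQ_n^iP_n^i&=\kappa_n .\label{eq:D3}
\end{alignat}
\end{subequations}
\end{dfn}

These equations are compatible with the shift $n\mapsto n+L$, and they
prescribe all first derivatives of the unknowns.

Now impose the reduction conditions on $\tau_{m,n}$. Assume that $\tau_{m,n}$
is homogeneous of degree $d_{m,n}$, that
$\tau_{m+L,n}=\tau_{m,n+L}=\tau_{m,n}$, and substitute
\[
\bv=\sum_i\theta_i\sh{t_i},\quad\text{i.e.,}\quad
x_n=\frac1n\sum_i\theta_it_i^n,\quad y_n=\frac1n\sum_i\theta_it_i^{-n}.
\]
We write $\sigma_{m,n}$ for the restriction of $\tau_{m,n}$, and
$\sigma_{m,n}(\theta_i\pm1)$ for that of $\tau_{m,n}(\bv\pm\sh{t_i})$.
It is assumed, as it must be for the statements to make sense, that the
denominators below do not vanish identically.
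Scaling $\bv$, $a$ and $b$ together in \eqref{eq:three} shows that
$d_{m,n}+d_{m+1,n+1}=d_{m+1,n}+d_{m,n+1}$. Set
\begin{equation}\label{eq:par}
Le_n=d_{n,-n-1}-d_{n-1,-n-1}+n,\qquad
L\kappa_n=d_{n,-n-1}-d_{n-1,-n}+|\theta| .
\end{equation}

\begin{prop}\label{prop:D}
Let $\gamma_i=t_i^{L\theta_i-|\theta|}\prod_{j\ne i}(1-t_i/t_j)^{\theta_j}$.
Then
\begin{equation}\label{eq:QP}
Q_n^i=\gamma_i\,\psi_n(t_i),\qquad
P_n^i=\frac{\theta_i}{L\gamma_i}\,\psi_n^*(t_i)
\end{equation}
solve $\cD$ with the parameters \eqref{eq:par}.
\end{prop}

\begin{proof}
By \eqref{eq:lin1} and the periodicity of $\rho_n$, the solution of
\eqref{eq:tel} is
\[
\beta_n^{ij}=\frac{\theta_i\gamma_j}{L\gamma_i}\,\chi_n(t_i,t_j).
\]
For $j\ne i$ the operator $L\vartheta_j$ acts on $\psi_n(t_i)$ and
$\psi_n^*(t_i)$ as $\theta_j\delta_{t_j}$, while
$L\vartheta_j\log\gamma_i=-\theta_jt_i/(t_i-t_j)$.
Thus $\gamma_i$ cancels the first terms on the right of \eqref{eq:lin3} and
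\eqref{eq:lin4}, and what remains is \eqref{eq:D1}.

As a function of $t_0,\ldots,t_N$, the ratio $\psi_n(t_i)$ is homogeneous of
degree $L(e_n-\kappa_n)+|\theta|$, and $\psi_n^*(t_i)$ has the opposite degree.
Since $\gamma_i$ has degree $L\theta_i-|\theta|$, we get \eqref{eq:D2}.
Finally \eqref{eq:lin2} reads
\[
LQ_n^iP_n^i=\theta_i+t_i\frac\partial{\partial t_i}\log\frac{\rho_{n+1}}{\rho_n}.
\]
Summing over $n$, or over $i$, gives \eqref{eq:D3}.
\end{proof}

Tsuda's system $\cG$ has unknowns $f_n^i\ne0$ and $g_n^i$
$(n\in\mathbb Z/L\mathbb Z)$ subject to
\begin{equation}\label{eq:Gc}
\prod_nf_n^i=1,\qquad\sum_ng_n^i=L\theta_i,\qquad\sum_ig_n^i=L\kappa_n .
\end{equation}
Put $\nu_n=L(e_n-e_{n-1}+\kappa_{n-1})-1$ and, for $i\ne j$,
\[
U_n^{ij}=\frac{s_j}{s_i-s_j}\sum_{m=n-L+1}^ng_m^i
\prod_{l=m+1}^n\frac{t_if_l^i}{t_jf_l^j},\qquad V_n^{ij}=U_n^{ij}+g_n^i .
\]
The equations are
\begin{subequations}
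\begin{align}
t_i\frac{\partial f_n^i}{\partial t_i}
&=\Bigl(\nu_n-g_n^i+\sum_{j\ne i}(U_{n-1}^{ji}-V_n^{ji})\Bigr)f_n^i,\label{eq:Ga}\\
t_j\frac{\partial f_n^i}{\partial t_j}
&=(-g_n^j-U_{n-1}^{ji}+V_n^{ji})f_n^i\qquad(j\ne i),\label{eq:Gb}\\
t_i\frac{\partial g_n^i}{\partial t_i}
&=-\sum_{j\ne i}(U_n^{ij}g_n^j+V_n^{ji}g_n^i),\label{eq:Gcc}\\
t_j\frac{\partial g_n^i}{\partial t_j}
&=U_n^{ij}g_n^j+V_n^{ji}g_n^i\qquad(j\ne i).\label{eq:Gd}
\end{align}
\end{subequations}

\begin{thm}\label{thm:G}
If $(Q,P)$ solves $\cD$ and all $Q_n^i\ne0$, then
\begin{equation}\label{eq:fg}
f_n^i=\frac{Q_n^i}{t_iQ_{n-1}^i},\qquad g_n^i=LQ_n^iP_n^i
\end{equation}
solve $\cG$. In particular, $\cG$ with the parameters \eqref{eq:par} is solved by
\[
f_n^i=\frac{\sigma_{n,-n}(\theta_i+1)\,\sigma_{n-1,-n}}
{\sigma_{n-1,1-n}(\theta_i+1)\,\sigma_{n,-n-1}},\qquad
g_n^i=\theta_i\frac{\sigma_{n-1,-n-1}(\theta_i-1)\,\sigma_{n,-n}(\theta_i+1)}
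{\sigma_{n,-n-1}\,\sigma_{n-1,-n}}.
\]
\end{thm}

\begin{proof}
The constraints \eqref{eq:Gc} are immediate. By \eqref{eq:beta} and
\eqref{eq:tel},
\[
U_n^{ij}=L\beta_{n+1}^{ij}Q_n^i/Q_n^j,\qquad V_n^{ij}=L\beta_n^{ij}Q_n^i/Q_n^j .
\]
So \eqref{eq:D1} gives, for $j\ne i$,
\[
t_j\frac\partial{\partial t_j}\log f_n^i=U_n^{ji}-U_{n-1}^{ji},\qquad
t_j\frac{\partial g_n^i}{\partial t_j}=U_n^{ji}g_n^i+V_n^{ij}g_n^j .
\]
In view of $V_n^{ij}-U_n^{ij}=g_n^i$, these are \eqref{eq:Gb} and
\eqref{eq:Gd}. By \eqref{eq:D2} we have
$L\vartheta\log f_n^i=\nu_n-\sum_jg_n^j$ and $\vartheta g_n^i=0$.
Subtracting the terms with $j\ne i$ leaves \eqref{eq:Ga} and \eqref{eq:Gcc}.
The last assertion follows from Proposition~\ref{prop:D}.
\end{proof}

\begin{remark}\rm
Our $f_n^i$, $g_n^i$, $\nu_n$ are $f_{n,1-n}^{(i)}$, $g_{n,-n}^{(i)}$,
$\kappa_{n,1-n}$ in \cite{T}. The other antidiagonals of the lattice are
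reached by shifting the first index of $\tau_{m,n}$.
The arXiv version of \cite{T} prints $g^{(i)}$ for $g^{(j)}$ in \eqref{eq:Gb};
the solution $\tau_{m,n}\equiv1$ shows that this is a misprint.

Periodicity up to constant factors, which \cite{T} also allows, changes
nothing. Use \eqref{eq:QP} for $0\le n<L$ only. Since $\chi_n$ does not see the
constants, \eqref{eq:lin1} shows that for other $n$ the two expressions in
\eqref{eq:QP} are $c_nQ_n^i$ and $P_n^i/c_n$, with constants $c_n$ independent
of $i$. The proof of Proposition~\ref{prop:D} is unaffected. The $f_n^i$
acquire constant factors independent of $i$, which alter neither
\eqref{eq:Ga}--\eqref{eq:Gd} nor the variables \eqref{eq:change} below.
\end{remark}

\section{Polynomial Hamiltonian structure}\label{sect:ham}

For $i\ne j$ and $0\le m,n<L$ put
\[
r_{mn}^{ij}=\frac{s_j}{s_i-s_j}+\begin{cases}1&(m<n),\\0&(m\ge n),\end{cases}
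\qquad\text{so that}\quad r_{mn}^{ij}+r_{nm}^{ji}=-\delta_{m,n}.
\]
Reducing the index of summation in \eqref{eq:beta} modulo $L$ gives the first
of the formulae
\begin{equation}\label{eq:betar}
\beta_{n+1}^{ij}=\sum_mr_{nm}^{ij}P_m^iQ_m^j,\qquad
\beta_n^{ij}=-\sum_mr_{mn}^{ji}P_m^iQ_m^j\qquad(0\le n<L),
\end{equation}
and adding $P_n^iQ_n^j$ gives the second. Write $G_n^i=Q_n^iP_n^i$ and define
\[
K_i(Q,P)=\sum_ne_nG_n^i+\sum_{m<n}G_m^iG_n^i
+\sum_{j\ne i}\sum_{m,n}r_{mn}^{ij}Q_m^iP_m^jQ_n^jP_n^i .
\]

Tsuda's system $\cH$ is
\begin{equation}\label{eq:H}
\frac{\partial q_n^i}{\partial s_j}=\frac{\partial H_j}{\partial p_n^i},\qquad
\frac{\partial p_n^i}{\partial s_j}=-\frac{\partial H_j}{\partial q_n^i}
\qquad(1\le i,j\le N,\ 1\le n<L).
\end{equation}
Its Hamiltonians are given by $s_iH_i=K_i(q,p)$, that is,
\[
s_iH_i=\sum_ne_nq_n^ip_n^i+\sum_{j=0}^N\sum_{m<n}q_m^ip_m^jq_n^jp_n^i
+\sum_{j\ne i}\frac{s_j}{s_i-s_j}\sum_{m,n}q_m^ip_m^jq_n^jp_n^i,
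\]
where $s_0=1$ and
\begin{equation}\label{eq:conv}
q_n^0=q_0^i=1,\qquad p_n^0=\kappa_n-\sum_{i=1}^Nq_n^ip_n^i,\qquad
p_0^i=\theta_i-\sum_{n=1}^{L-1}q_n^ip_n^i .
\end{equation}

\begin{lemma}\label{lem:ham}
At points satisfying \eqref{eq:D3}, the equations \eqref{eq:D1} and
\eqref{eq:D2} coincide with
\begin{equation}\label{eq:K}
\vartheta_jQ_n^i=\frac{\partial K_j}{\partial P_n^i},\qquad
\vartheta_jP_n^i=-\frac{\partial K_j}{\partial Q_n^i}\qquad(0\le i,j\le N).
\end{equation}
\end{lemma}

\begin{proof}
For $i\ne j$, the part of $K_j$ which contains $Q^i$ and $P^i$ is
$h_{ji}=\sum_{m,n}r_{mn}^{ji}Q_m^jP_m^iQ_n^iP_n^j$. By \eqref{eq:betar},
\[
h_{ji}=\sum_nP_n^i\,\beta_{n+1}^{ji}Q_n^j=-\sum_nQ_n^i\,\beta_n^{ij}P_n^j .
\]
As $\beta^{ji}$ is free of $P^i$ and $\beta^{ij}$ is free of $Q^i$, the
equations \eqref{eq:K} with $i\ne j$ are \eqref{eq:D1}.
It remains to compare the sum over all $j$. Put
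$\hat\theta_i=\sum_nG_n^i$ and $\hat\kappa_n=\sum_iG_n^i$.
Since $h_{ij}+h_{ji}=-\sum_nG_n^iG_n^j$, we have
\[
\sum_jK_j=\sum_ne_n\hat\kappa_n+\frac12\sum_i\hat\theta_i^{\,2}
-\frac12\sum_n\hat\kappa_n^{\,2}.
\]
On \eqref{eq:D3}, Hamilton's equations for this function are \eqref{eq:D2}.
\end{proof}

The passage to $\cH$ is an elimination of cyclic coordinates. Where all $Q_0^i$
and $Q_n^0$ are nonzero, put $\lambda_i=Q_0^i$ and $\mu_n=Q_n^0/Q_0^0$, and
define $q$, $p$ by
\begin{equation}\label{eq:torus}
Q_n^i=\lambda_i\mu_nq_n^i,\qquad P_n^i=\frac{p_n^i}{\lambda_i\mu_n}
\qquad(0\le n<L).
\end{equation}
Then $\mu_0=q_n^0=q_0^i=1$, and \eqref{eq:D3} becomes \eqref{eq:conv}.

\begin{lemma}\label{lem:red}
The flows \eqref{eq:D1}, \eqref{eq:D2} preserve \eqref{eq:D3}. For a solution
of $\cD$, the functions $q$, $p$ depend only on the ratios $s_i/s_0$, and they
solve $\cH$.
\end{lemma}

\begin{proof}
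From \eqref{eq:torus} we get
\[
\sum_{i,n}P_n^i\,\dd Q_n^i=\sum_{i,n\ge1}p_n^i\,\dd q_n^i
+\sum_{i\ge0}\hat\theta_i\,\dd\log\lambda_i
+\sum_{n\ge1}\hat\kappa_n\,\dd\log\mu_n .
\]
So the variables on the right are canonical coordinates. Now
$K_j(Q,P)=K_j(q,p)$ does not involve $\lambda$ or $\mu$. Therefore
\eqref{eq:K} conserves $\hat\theta_i$ and $\hat\kappa_n$ (everywhere, by
continuity), and $(q,p)$ obey Hamilton's equations for $K_j(q,p)$ with
$\hat\theta$, $\hat\kappa$ replaced by their values.
By Lemma~\ref{lem:ham} this proves the first claim and \eqref{eq:H}.
Finally, \eqref{eq:D2} gives $\vartheta q_n^i=\vartheta p_n^i=0$.
\end{proof}

To go back from $\cG$ or $\cH$ to $\cD$ we need its complete integrability.

\begin{lemma}\label{lem:int}
The system $\cD$ has a unique local solution for every initial value satisfying
\eqref{eq:D3}.
\end{lemma}

\begin{proof}
By the Frobenius theorem and Lemma~\ref{lem:red}, it suffices to show that the
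vector fields $\vartheta_j$ defined by \eqref{eq:D1} and \eqref{eq:D2} commute.
For distinct $i,j,k$, equations \eqref{eq:D1} and \eqref{eq:tel} give
\begin{align*}
\vartheta_k(P_n^iQ_n^j)
&=\beta_n^{ik}(\beta_n^{kj}-\beta_{n+1}^{kj})
+(\beta_n^{ik}-\beta_{n+1}^{ik})\beta_{n+1}^{kj}\\
&=\beta_n^{ik}\beta_n^{kj}-\beta_{n+1}^{ik}\beta_{n+1}^{kj}.
\end{align*}
The uniqueness in \eqref{eq:tel}, which holds for any right-hand side, yields
Darboux's equations $\vartheta_k\beta_n^{ij}=\beta_n^{ik}\beta_n^{kj}$. Hence
\[
\vartheta_k\vartheta_jQ_n^i=\beta_{n+1}^{jk}\beta_{n+1}^{ki}Q_n^j
+\beta_{n+1}^{kj}\beta_{n+1}^{ji}Q_n^k,\qquad
\vartheta_k\vartheta_jP_n^i=\beta_n^{ik}\beta_n^{kj}P_n^j
+\beta_n^{ij}\beta_n^{jk}P_n^k
\]
are symmetric in $j$ and $k$. Moreover
$\vartheta\beta_n^{ij}=(\theta_j-\theta_i)\beta_n^{ij}$, so both sides of each
equation in \eqref{eq:D1} have the same weight under $\vartheta$.
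This means that $[\vartheta,\vartheta_j]$ annihilates $Q^i$ and $P^i$ for
$j\ne i$. Then so does
$[\vartheta_i,\vartheta_j]=[\vartheta,\vartheta_j]-\sum_{k\ne i}[\vartheta_k,\vartheta_j]$.
\end{proof}

\begin{thm}\label{thm:H}
The systems $\cG$ and $\cH$ are completely integrable, and are equivalent under
\begin{equation}\label{eq:change}
s_i=t_i^L,\qquad
q_n^i=\Bigl(\frac{t_i}{t_0}\Bigr)^n\prod_{m=1}^n\frac{f_m^i}{f_m^0},\qquad
q_n^ip_n^i=\frac{g_n^i}L .
\end{equation}
That is, every solution of $\cG$ gives a solution of $\cH$ on setting $t_0=1$.
Conversely, every local solution of $\cH$ with all $q_n^i\ne0$ comes from a
solution of $\cG$, which is unique up to $f_n^i\mapsto c_nf_n^i$ with constants
$c_n$ of product $1$.
\end{thm}

\begin{proof}
Every initial value for $\cG$ has the form \eqref{eq:fg}, with $(Q,P)$
satisfying \eqref{eq:D3}: take $Q_n^i=t_i^n\prod_{m=1}^nf_m^i$.
Every initial value for $\cH$ has the form \eqref{eq:torus}: take
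$(Q,P)=(q,p)$. Solve $\cD$ with such an initial value by Lemma~\ref{lem:int}.
Theorem~\ref{thm:G} and Lemma~\ref{lem:red} then show that both systems are
solvable for all initial values. Solutions are determined by their initial
values, so every local solution of either system comes from one of $\cD$.
This proves the equivalence, because \eqref{eq:fg} followed by
\eqref{eq:change} is the map $(Q,P)\mapsto(q,p)$ of \eqref{eq:torus}.
The fibres of \eqref{eq:change} are the orbits of $f_n^i\mapsto c_nf_n^i$,
which is a symmetry of $\cG$. This gives the uniqueness.
\end{proof}

\section{Monodromy preserving deformation}\label{sect:sch}

Put $u_i=1/s_i$ and $u_{N+1}=0$, and consider the Fuchsian equation
\[
\frac{\partial\Phi}{\partial z}=\sum_{l=0}^{N+1}\frac{A_l}{z-u_l}\Phi,
\qquad A_{N+2}=-\sum_{l=0}^{N+1}A_l .
\]
Its {\it Schlesinger system} is
\[
\frac{\partial A_l}{\partial u_j}=\frac{[A_l,A_j]}{u_l-u_j}\quad(l\ne j),\qquad
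\frac{\partial A_j}{\partial u_j}=-\sum_{l\ne j}\frac{[A_l,A_j]}{u_l-u_j},
\]
where $0\le j\le N$ and $0\le l\le N+1$. Replace the equation for
$\partial A_i/\partial u_i$ by that for $\sum_ju_j\partial A_i/\partial u_j$,
and the equations for $A_{N+1}$ by those for $A_{N+2}$. The system then takes
the equivalent form
\begin{equation}\label{eq:S}
\vartheta_jA_i=\frac{s_i}{s_j-s_i}[A_j,A_i]\quad(i\ne j),\qquad
\vartheta A_i=[A_{N+2},A_i],\qquad\vartheta_jA_{N+2}=0 .
\end{equation}

Let $A^-$ denote the strictly lower triangular part of a matrix $A$, and let
$\Delta={\rm diag}(\kappa_n-e_n)_{0\le n<L}$. To $(q,p)$ satisfying
\eqref{eq:conv} we attach the matrices
\begin{equation}\label{eq:A}
A_i=-\bigl(p_m^iq_n^i\bigr)_{0\le m,n<L},\qquad
A_{N+2}=\Delta-\sum_iA_i^-,\qquad A_{N+1}=-A_{N+2}-\sum_iA_i .
\end{equation}
Here $A_i$ has rank at most one and trace $-\theta_i$. The matrix $A_{N+2}$ is
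lower triangular, and $A_{N+1}$ is upper triangular with diagonal $(e_n)$.
The Riemann scheme is thus
\[
\begin{array}{c|c|c}
z=u_i\ (0\le i\le N)&z=0&z=\infty\\\hline
(-\theta_i,0,\ldots,0)&(e_0,\ldots,e_{L-1})&
(\kappa_0-e_0,\ldots,\kappa_{L-1}-e_{L-1}),
\end{array}
\]
which has the spectral type stated in (iii) when the parameters are generic.

\begin{thm}\label{thm:S}
If $(q,p)$ solves $\cH$, then locally there is an invertible matrix function
$\Gamma(s)$ such that the conjugates $\Gamma^{-1}A_l\Gamma$ of the matrices
\eqref{eq:A} solve the Schlesinger system. Conversely, a local solution of the
Schlesinger system arises in this way if its value at one point is
simultaneously conjugate to a tuple of the form \eqref{eq:A}.
\end{thm}

\begin{proof}
Lift $(q,p)$ to a solution of $\cD$, as in the proof of Theorem~\ref{thm:H},
and use $(Q,P)$ in place of $(q,p)$ in \eqref{eq:A}. This only conjugates the
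tuple by ${\rm diag}(\mu_n)$. Regard $P^i$ as a column and $Q^i$ as a row, so
that $A_i=-P^iQ^i$. By \eqref{eq:betar}, equations \eqref{eq:D1} say that
$\vartheta_jP^i=CP^i$ and $\vartheta_jQ^i=-Q^iC$, where
$C_{nm}=r_{mn}^{ji}(A_j)_{nm}$. Together with \eqref{eq:D2}, this gives
\begin{equation}\label{eq:trig}
\vartheta_jA_i=\Bigl[\frac{s_i}{s_j-s_i}A_j+A_j^-,\,A_i\Bigr]\quad(i\ne j),
\qquad\vartheta A_i=[\Delta,A_i].
\end{equation}
Consequently
\begin{align*}
\vartheta_iA_j-\vartheta_jA_i&=-[A_i,A_j]+[A_i^-,A_j]+[A_i,A_j^-]\\
&=[A_i^-,A_j^-]-[A_i-A_i^-,A_j-A_j^-].
\end{align*}
The last commutator is upper triangular, so
\begin{equation}\label{eq:flat}
\vartheta_iA_j^--\vartheta_jA_i^-=[A_i^-,A_j^-].
\end{equation}
This is the integrability condition of $\vartheta_j\Gamma=A_j^-\Gamma$; let
$\Gamma$ be an invertible solution. Summing \eqref{eq:flat} over $i$ and using
$\vartheta A_j^-=[\Delta,A_j^-]$, we also obtain
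\begin{equation}\label{eq:inf}
\vartheta_jA_{N+2}=[A_j^-,A_{N+2}].
\end{equation}
For any $A$ we have
$\vartheta_j(\Gamma^{-1}A\Gamma)=\Gamma^{-1}(\vartheta_jA-[A_j^-,A])\Gamma$.
Hence conjugation by $\Gamma$ turns \eqref{eq:trig} and \eqref{eq:inf} into
\eqref{eq:S}.

For the converse, solve $\cH$ with the initial value $(q,p)$ of the given
tuple, and choose the initial value of $\Gamma$ to realize the given
conjugation. The two solutions of the Schlesinger system agree at one point,
and so they coincide.
\end{proof}

\begin{remark}\rm
The form \eqref{eq:A}, which is the one used in \cite{T}, is a coordinate chart
on the Fuchsian equations of this spectral type. Take a tuple with the above
Riemann scheme, with $A_0,\ldots,A_N$ of rank one and with simple spectra at
$0$ and $\infty$. Suppose that the eigenflag of $A_{N+1}$, ordered by
increasing $n$, is transverse to that of $A_{N+2}$, ordered by decreasing $n$.
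Then these two matrices are upper and lower triangular in a basis which is
unique up to scaling. Write $A_i=-P^iQ^i$ in this basis. The traces and the
relation $\sum_{l=0}^{N+2}A_l=0$ give \eqref{eq:D3} and \eqref{eq:A}, with
$(Q,P)$ in place of $(q,p)$. If all $Q_0^i$ and $Q_n^0$ are nonzero, then
\eqref{eq:torus} determines $(q,p)$ uniquely from the conjugacy class of the
tuple.
\end{remark}

\begin{remark}\rm
The coefficients $r_{mn}^{ij}$ are those of the standard trigonometric
$r$-matrix up to its diagonal part, and the step leading to \eqref{eq:flat} is
the usual one for a triangular splitting; cf.\ \cite{STS}.
The function $\psi_n^*(1/k)e^{\xi(\bx,k)}$ is the $n$th component of the wave
vector in \cite[Sect.~6]{T}. Up to scalar factors, then, the momenta $P^i$ are
the values of that vector at the singular points $k=1/t_i$. This explains why
the differential equation in the spectral variable was never needed.
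\end{remark}

\end{document}
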